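\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Zf}{\mathfrak Z}
\newcommand{\Uf}{\mathfrak U}
\newcommand{\PIC}{\mathfrak{Pic}}
\newcommand{\Ps}{\mathsf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\tS}{\widetilde S}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tDR}{\widetilde{\operatorname{DR}}}
\newcommand{\Pic}{\operatorname{Pic}}
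\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\DRL}{\operatorname{DRL}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The correlated double ramification cycle on the Albanese fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35; 14H10; 14H40}
\keywords{Double ramification cycle, correlated invariants, Prym variety}

\begin{document}

\begin{abstract}
We prove a Pixton formula for the double ramification cycle with target variety, viewed as a class on the fibre of the Albanese evaluation map or on a finite abelian cover of that fibre. The target, the line bundle and the contact orders are arbitrary. The formula has degree $g-q$, where $q$ is the dimension of the abelian variety generated by the curves, and it sums over those weightings which twist the line bundle into a Prym variety. This single class determines the correlated cycles of Blomme and Carocci at every level. We also give a shorter formula for those cycles, and we lift the results to logarithmic Chow groups for every target.
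\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting, correlators and goal}

We work over $\CC$, with rational Chow groups. Fix a smooth projective variety $X$, a line bundle $L$ on $X$, a curve class $\beta$, and integers $\ba=(a_1,\dots,a_n)$ with $n\geq1$ and $\sum a_i=\int_\beta c_1(L)$. Some $a_i$ may be zero. Write $\M(X)=\overline{\M}_{g,n}(X,\beta)$. Its universal curve $\pi\colon C\to\M(X)$ carries the degree zero line bundle
\[F=f^*L\big(-\textstyle\sum a_ip_i\big).\]

\subsubsection{The DR cycle with target}
The space $R\M$ of rubber maps to $\PP_X(\OO\oplus L)$ with contact orders $\ba$ compactifies the locus where $F$ is trivial. Pushing its virtual class along $\epsilon\colon R\M\to\M(X)$ gives the double ramification cycle $\DR_{g,\ba}(X,\beta,L)$. A Pixton formula for it was proved in \cite{JPPZ}, and extended to arbitrary families of curves with a line bundle in \cite{BHPSS}.

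\subsubsection{Correlators}
Suppose that $L\in\Pic^0(X)$. Blomme and Carocci \cite{BC24} observed that a rubber map satisfies
\begin{equation}\label{eq:fibre}
\sum a_i\alb(f(p_i))=\varphi_\beta(L)\in\Alb(X),
\end{equation}
where $\varphi_\beta=f_*f^*\colon\Pic^0(X)\to\Alb(X)$ depends only on $\beta$. If $\delta$ divides all the $a_i$, the \emph{correlator} $\kappa^\delta=\sum\frac{a_i}{\delta}\alb(f(p_i))$ therefore takes finitely many values. It splits the DR cycle into correlated cycles $\DR^\theta$.

The main theorem of \cite{BC25a} computes these cycles for $L=\OO$, and by deformation for special correlators when $L\in\Pic^0(X)$. It is a sum over subgroups of $\Pic^0(X)[\delta]$, graphs with monodromy, and torsion divisors on subdivided graphs. A logarithmic lift is given there for targets such as abelian varieties, and the general case is left open. The formula was used in \cite{BC25b} to prove multiple cover formulas for abelian surfaces. More recently, \cite{BCK} refined the double double ramification cycle by the Weil pairing of two roots, a different refinement which we do not consider, and \cite{Joh} studied unrefined DR cycles with logarithmic targets.

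\subsubsection{The Albanese fibre}
Correlators only record on which piece of the subvariety \eqref{eq:fibre} of $X^n$ the marked points lie. In \cite[\S1.3]{BC24} it is proposed to allow arbitrary insertions from that subvariety. Our goal is to compute the DR cycle at this level of precision, with no assumption on $L$ or $\ba$.

Let $A_\beta\subset\Alb(X)$ be the image of $\varphi_\beta$, and let $q=\dim A_\beta$. For any $L$, pushing forward a divisor of $F$ defines a morphism $\kappa\colon\M(X)\to A_\beta$. The \emph{Albanese fibre} is
\[\M_0(X)=\kappa^{-1}(0),\qquad \vir{\M_0(X)}=0^!\vir{\M(X)}.\]
For $L\in\Pic^0(X)$ it is the locus \eqref{eq:fibre}. The map $\epsilon$ lands in $\M_0(X)$, and we compute $\epsilon_*\vir{R\M}$ in the Chow group of $\M_0(X)$ itself.

\subsection{Strategy}

A finite abelian cover of the curves induces, through the Deligne pairing with $F$, a finite cover of the moduli space. The DR locus lifts to it canonically. This is an algebraic form of the rim tori lifts of Ionel--Parker \cite{IP}; see also \cite{TZ}.

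We first prove a Pixton formula on every such cover. For this we use the idea of \cite{BC25a}, which builds on \cite{Chi,HO}: apply the universal DR formula on a space of roots and push forward. We take roots of $F$ rather than of $f^*L$, which removes all divisibility assumptions. An exact identity then eliminates the subdivided graphs from the result.

Next we let $L$ move in its $\Pic^0$-orbit, and apply the finite formula to the cover given by a multiple of the isogeny $f_*f^*$. On this cover the Albanese fibre is cut out by an equation which, along the DR locus, says that $L$ has not moved. Integrating over the orbit gives the theorem.

\subsection{Contents and results}

Section~\ref{sec:torsors} sets up the pairing with torsors. Section~\ref{sec:refined} defines the refined cycle for an arbitrary family and states the general formula, Theorem~\ref{theo:main}. It is proved in Sections~\ref{sec:roots} and~\ref{sec:fibre}. Section~\ref{sec:correlated} deduces the three statements below, and Section~\ref{sec:explicit} contains examples.

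\subsubsection{The formula on the Albanese fibre}
Consider a stable map with dual graph $\Gamma$ and normalized components $C_v$. Its \emph{Prym variety} $B$ is the identity component of the kernel of $f_*\colon\prod_v\Pic^0(C_v)\to\Alb(X)$. Put $\vol(B)=\int_Be^{\Theta}$, where $\Theta$ is the theta polarization. Let $W_r$ be the set of Pixton's weightings modulo $r$. Twisting $F$ at the nodes by an integral lift of $w\in W_r$ gives a point $F_w\in\prod_v\Pic^0(C_v)$. Let $\eta=\pi_*(c_1(F)^2)$, and let $\Phi$ be the usual map from piecewise polynomials in the edge lengths $\ell_e$ to Chow classes.

\begin{theom}[\ref{theo:X}]
For all $X$, $L$, $\beta$ and $\ba$, we have in $\CH_*(\M_0(X))$
\[\epsilon_*\vir{R\M}=\big[e^{-\eta/2}\,\Phi(\Pf)\big]_{g-q}\cap\vir{\M_0(X)},\]
where, with $r$ sufficiently large and divisible,
\[\Pf=\frac1{\vol(B)}\Bigg(\frac1{r^{b_1(\Gamma)}}\sum_{\substack{w\in W_r\\ F_w\in B}}\ \prod_{e=(h,h')}e^{\frac12w(h)w(h')\ell_e}\Bigg)\Bigg|_{r=0}.\]
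The terms of $e^{-\eta/2}\Phi(\Pf)$ of degree greater than $g-q$ vanish on $\M_0(X)$. The same holds, with $B$ and $F_w$ replaced by their lifts, on the cover of $\M_0(X)$ induced by any finite abelian \'etale cover of $X$.
\end{theom}

Every correlator is locally constant on $\M_0(X)$. So each $\DR^\theta$, at each level $\delta$, is obtained from this one class by restricting to an open and closed substack and pushing forward.

\subsubsection{A closed form for the correlated cycles}
Suppose that $\delta$ divides the $a_i$ and that $L=L_0^{\otimes\delta}$, where $L_0$ has any degree. We define correlators in $H_1(X,\ZZ/\delta)$, so that they also see the torsion of $H_1(X,\ZZ)$. A weighting $w$ reduces modulo $\delta$ to a cycle on $\Gamma$. Its image $f_*w\subset H_1(X,\ZZ/\delta)$ is a coset of the image of $\bigoplus_vH_1(C_v)$. Let $T_{f_*w}$ be the average of this coset in the group algebra.

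\begin{theom}[\ref{theo:corr}]
The class $\sum_\theta\DR^\theta\cdot(\theta)$ is given by the ordinary Pixton formula for $\DR_{g,\ba}(X,\beta,L)$, in its piecewise polynomial form, with the term of each weighting $w$ multiplied by $T_{f_*w}$.
\end{theom}

\subsubsection{The logarithmic lift}

\begin{theom}[\ref{theo:log}]
For every target, the refined cycle lifts to the logarithmic Chow group. The lift is given by the same formula, applied to the stable twist of $F$.
\end{theom}

\section{About torsors and the Deligne pairing}\label{sec:torsors}

\subsection{Flows}\label{sec:flows}

Let $C$ be a prestable curve, with normalization $\nu\colon C^\nu=\bigsqcup C_v\to C$ and dual graph $\Gamma$. We ignore legs, and write $b_1=b_1(\Gamma)$. A half-edge $h$ determines a point $c_h\in C^\nu$. Put $J=\prod_v\Pic^0(C_v)$, with principal polarization $\Theta$.

A \emph{flow} for a degree zero line bundle $F$ is an integer function $w$ on half-edges such that $w(h)+w(h')=0$ for each edge $(h,h')$ and $\sum_{h\vdash v}w(h)=\deg F|_{C_v}$ for each vertex. Flows form a torsor under $H_1(\Gamma,\ZZ)$. Each gives a point
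\[F_w=\nu^*F\big(-\textstyle\sum w(h)c_h\big)\in J.\]
A \emph{weighting modulo $r$} is the reduction of a flow, with values represented in $\{0,\dots,r-1\}$. The set $W_r$ of weightings has $r^{b_1}$ elements. A flow is \emph{acyclic} if there is no cycle along which it is nonnegative and not identically zero.

Consider a smoothing of $C$ over $\Delta=\operatorname{Spec}\CC[[t]]$, and a Cartier divisor $V$ supported on the special fibre, with multiplicity $\alpha_v$ along $C_v$. Let $1_V$ be the canonical rational section of $\OO(V)$. Take a node $zz'=t^{\ell}$ joining $C_v$ to $C_{v'}$, with $z$ the coordinate at $c_h\in C_v$. There $V$ has equation $t^{\alpha_v}z^{I_V(h)}$, where $I_V(h)=(\alpha_{v'}-\alpha_v)/\ell$. Hence
\begin{equation}\label{eq:lv}
l_v=(t^{-\alpha_v}1_V)|_{C_v}\quad\text{has divisor}\quad\textstyle\sum_{h\vdash v}I_V(h)c_h,
\end{equation}
and $I_V$ is an acyclic flow for $\OO(V)|_C$.

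\subsection{Pairing a line bundle with a torsor}

Let $\pi\colon C\to S$ be a family of prestable curves. The Deligne pairing $\gen{F,F'}$ is a line bundle on $S$ with first Chern class $\pi_*(c_1(F)c_1(F'))$. It is bimultiplicative and commutes with base change. It is locally generated by symbols $\gen{l,l'}$ of rational sections with disjoint divisors in the smooth locus. If $l'$ has divisor $E$, it is the norm of $F|_E$, and $\gen{l,l'}$ is the norm of $l|_E$. See \cite[XIII.5]{ACG}.

Let $G$ be a finite abelian group, written additively, and let $P\to C$ be a $G$-torsor. Each character $\chi$ of $G$ gives a line bundle $P_\chi$, and there are isomorphisms $P_\chi\otimes P_{\chi'}\cong P_{\chi\chi'}$. A section of $P$ is a family of trivializations of the $P_\chi$ compatible with these isomorphisms.

\begin{defi}
Let $\gen{F,P}\to S$ be the $G$-torsor of compatible trivializations of the line bundles $\gen{F,P_\chi}$.
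\end{defi}

This construction goes back to Deligne \cite{Del}. The torsor commutes with base change, is functorial in $G$, and is additive in $F$. We use the following properties.
\begin{itemize}
\item For a section $p$ in the smooth locus, $\gen{\OO(p),P}=p^*P$.
\item Each $P_\chi$ has multidegree zero. So, over a point, $\gen{F,P}$ depends canonically on the isomorphism class of $\nu^*F$ alone. In families it is unchanged by twisting $F$ with a line bundle from $S$, and by pulling back along a contraction of rational bridges.
\item If $NG=0$, then $\gen{M^{\otimes N},P}$ has a canonical section $Ny$, where $y$ is any local section of $\gen{M,P}$.
\end{itemize}

Now let $S$ be a point. The torsors $\gen{F,P}$ assemble into a commutative algebraic group $\widetilde{\Pic}$, an extension of $\Pic(C^\nu)$ by $G$. A point $\tilde c$ of $\nu^*P$ over $c$ gives an element $[\tilde c]\in\widetilde{\Pic}$ over $\OO(c)$. Restricting to multidegree zero gives
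\[0\to G\to\tJ\to J\to0.\]
Since $H_1(C^\nu,\ZZ)=H_1(J,\ZZ)$, the intersection $H=G\cap\tJ^0$ with the identity component is the monodromy group of $\nu^*P$. If $NG=0$, multiplying any lift by $N$ defines a surjective homomorphism
\begin{equation}\label{eq:N}
\widetilde N\colon J\to\tJ^0,\qquad\text{and}\qquad\widetilde N(J[N])=H.
\end{equation}

Choose a point of $P$ over each node. It gives lifts $\tilde c_h,\tilde c_{h'}$ of the two branches. For $x\in\gen{F,P}$ and a flow $w$, put
\[x_w=x-\textstyle\sum_hw(h)[\tilde c_h]\in\tJ.\]
This point lies over $F_w$. It does not depend on the choices, because $w(h)+w(h')=0$.

\begin{lem}\label{lem:limit}
Let $V$ be a vertical Cartier divisor on a smoothing over $\Delta$, and let $P$ be a $G$-torsor on the smoothing. The zero section of $\gen{\OO(V),P}$ over the generic point extends to $\Delta$, and its special value $\sigma_V$ satisfies $(\sigma_V)_{I_V}=0$.
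\end{lem}

\begin{proof}
Fix $\chi$, and choose a rational section $l'$ of $P_\chi$ whose divisor is horizontal and avoids the nodes. Write this divisor as $\sum E_v$, where $E_v$ meets only $C_v$. Then $\deg E_v=0$. The $\chi$-component of the zero section is the norm of $1_V$ along $\sum E_v$. The norm along $E_v$ does not change if we multiply $1_V$ by $t^{-\alpha_v}$. So it extends to a generator over $\Delta$, with special value $\bigotimes_v\gen{l_v,l'|_{C_v}}$. By \eqref{eq:lv} this value corresponds to $\bigotimes_hl'(c_h)^{\otimes I_V(h)}$. At each node, $l'$ differs from the $\chi$-component of the chosen point of $P$ by a scalar, which cancels between $h$ and $h'$. Thus $\sigma_V=\sum I_V(h)[\tilde c_h]$.
\end{proof}

\subsection{Maps to abelian schemes}\label{sec:ab}

Let $A\to S$ be an abelian scheme and $f\colon C\to A$ an $S$-morphism. Let $\Pc$ be the Poincar\'e bundle on $A\times_SA^\vee$, and $\Pc_f$ its pull-back to $C\times_SA^\vee$. By biduality there is a unique section $\kappa=\kappa(F)$ of $A$ with
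\begin{equation}\label{eq:kappa}
\gen{F,\Pc_f}\cong(\kappa\times\mathrm{id})^*\Pc .
\end{equation}
At a point $s$ we have $\kappa(s)=f_*(\nu^*F)$, where $f_*\OO(\sum n_ic_i)=\sum n_if(c_i)$. The two branches of a node have the same image, so $f_*F_w=\kappa(s)$ for every flow $w$.

\begin{lem}\label{lem:isog}
Let $\psi\colon A'\to A$ be an isogeny with constant kernel, and let $P'=C\times_AA'$, with projection $f'\colon P'\to A'$. There is an isomorphism of torsors $\gen{F,P'}\cong\psi^{-1}(\kappa(F))$, additive in $F$ and compatible with base change, which sends $\sum n_i[\tilde c_i]$ to $\sum n_if'(\tilde c_i)$.
\end{lem}

\begin{proof}
\'Etale locally on $S$ we have $F\cong\OO(\sum n_ic_i)$, with sections $c_i$ in the smooth locus, and the formula defines an isomorphism. Independence of the divisor can be checked at points. There it suffices to compare linearly equivalent effective divisors on one $C_v$. As the divisor moves in its linear system, we get a continuous family of bijections between two fixed finite sets. Such a family is constant.
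\end{proof}

Assume now that $f_*\colon J\to A_s$ is surjective for every $s$. Put
\[\varphi=\kappa(\Pc_f)=f_*f^*\colon A^\vee\to A,\qquad\Theta_A=-\tfrac12c_1\gen{\Pc_f,\Pc_f}.\]
For a Poincar\'e bundle $\mathcal L$ on $C^\nu\times J$, the class $\Theta$ is numerically $-\frac12c_1\gen{\mathcal L,\mathcal L}$. So $\Theta_A$ is fibrewise the pull-back of $\Theta$ along the finite map $f^*$, and is fibrewise ample. By \eqref{eq:kappa} it is trivial on $\ker\varphi$. Hence \emph{$\varphi$ is an isogeny}. Formula \eqref{eq:kappa} also shows that $\ker f_*$ and $f^*A_s^\vee$ are \emph{orthogonal} for $\Theta$.

\begin{defi}
The \emph{Prym variety} $B_s$ is the identity component of the kernel of $f_*\colon\tJ\to A_s$. Its volume is $\vol(B_s)=\int_{B_s}e^\Theta$.
\end{defi}

If $A=0$, then $B_s=\tJ^0$ and $\vol(B_s)=|H|$.

\section{The double ramification cycle and its refinement}\label{sec:refined}

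A \emph{family} will mean the following data:
\begin{itemize}
\item a separated Deligne--Mumford stack $S$ of finite type;
\item a prestable curve $C\to S$ of genus $g$, with $n\geq1$ markings and a relatively ample line bundle $\Hc$;
\item a line bundle $F$ of relative degree zero, and a $G$-torsor $P\to C$;
\item an abelian scheme $A\to S$ of relative dimension $q$, and $f\colon C\to A$ with $f_*\colon J\to A_s$ surjective for all $s$.
\end{itemize}
We write $\tS=\gen{F,P}$, $S_0=\kappa^{-1}(0)$ and $\tS_0=\tS\times_SS_0$. For $\gamma\in\CH_d(S)$, let $\gamma_0\in\CH_{d-q}(\tS_0)$ be the pull-back to $\tS_0$ of the Gysin class $0^!\gamma$.

\subsection{The universal DR cycle}\label{sec:uni}

Let $\PIC$ be the stack of $n$-marked prestable curves of genus $g$ with a line bundle of degree zero. Let $\Zf^\circ\subset\PIC$ be the locus of trivial bundles on smooth curves. We use the following facts from \cite{MW} and \cite[\S\S3,6]{BHPSS}.

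The inclusion of $\Zf^\circ$ extends to a proper morphism $\aj\colon\Zf\to\PIC$ of Deligne--Mumford type, where $\Zf$ is the smooth stack of logarithmic rubber data and $\Zf^\circ$ is dense in $\Zf$. Put $\DRL(F)=S\times_{\PIC}\Zf$. Virtual pull-back \cite{Man} gives
\[\aj^!\colon\CH_d(S)\to\CH_{d-g}(\DRL(F)),\]
which commutes with proper push-forward, flat pull-back and Gysin maps. Its push-forward to $S$ is the universal DR class $\DR(F)$. For $S=\M(X)$ and $F$ as in the introduction, $\aj^!\vir{\M(X)}$ is the push-forward of $\vir{R\M}$. Nothing changes if $F$ is twisted by a line bundle from $S$. We may also replace $\Zf$ by any smooth proper birational model $p\colon\Zf'\to\Zf$, since $p_*p^!=\mathrm{id}$.

A \emph{piecewise polynomial} on the base of a family of curves is a section of the \'etale sheaf $\operatorname{Sym}(\overline M^{\mathrm{gp}}\otimes\QQ)$, for the logarithmic structure given by the nodes. It assigns to each point a polynomial in the edge lengths $\ell_e$, compatibly with specialization. We allow power series. The map $\Phi$ to operational Chow classes is a sum over boundary strata. On each stratum one takes the terms divisible by all its $\ell_e$, divides by $\prod\ell_e$, substitutes $\ell_e=-\psi_h-\psi_{h'}$, and pushes forward with the usual automorphism factor. The map $\Phi$ commutes with base change. On smooth stacks with normal crossing boundary it is a ring homomorphism, compatible with logarithmic morphisms. See \cite[\S3]{HS} and \cite[\S6]{HMPPS}.

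For a weighting $w$, write
\[\mathsf e(w)=\prod_{e=(h,h')}\exp\big(\tfrac12w(h)w(h')\ell_e\big).\]
Put $\eta=\eta(F)=\pi_*(c_1(F)^2)$.

\begin{theo}[{\cite[Proposition~6, Theorems~7 and~8]{BHPSS}}]\label{theo:uni}
Each coefficient of the series $r^{-b_1}\sum_{w\in W_r}\mathsf e(w)$ is a polynomial in $r$ for large $r$. Let $\Pf_F$ be the value at $r=0$. The degree $g$ part of $e^{-\eta/2}\Phi(\Pf_F)$ is $\DR(F)$, and the parts of higher degree vanish.
\end{theo}

We also need the standard description of the image of $\aj$; compare \cite{FP}.

\begin{lem}\label{lem:image}
A point $(C,F)$ lies in the image of $\aj$ if and only if there is an acyclic flow $I$ such that $F\cong\OO(\sum I(h)c_h)$ on the partial normalization of $C$ at the edges where $I\neq0$.
\end{lem}

\begin{proof}
The image is the closure of $\Zf^\circ$, so it consists of the special fibres of the bundles $\OO(V)$ of Section~\ref{sec:flows}. For these, $I_V$ has the stated property, because the sections $l_v$ glue at the nodes where $I_V=0$.

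Conversely, an acyclic $I$ can be written as $I(h)=(\alpha_{v'}-\alpha_v)/\ell_e$, with integers $\alpha_v$ and $\ell_e>0$. Smooth each node as $zz'=\lambda_et^{\ell_e}$, with $\lambda_e\in\CC^*$, and let $V$ have multiplicities $\alpha_v$. The leading terms of $l_v$ and $l_{v'}$ at that node have ratio $\lambda_e^{-I(h)}$. So every gluing at the nodes with $I\neq0$ is obtained.
\end{proof}

\subsection{The canonical lift}

The stack of points of $\Zf$ together with a $G$-torsor on the curve is \'etale over $\Zf$, hence smooth. Over $\Zf^\circ$ the torsor $\gen{F,P}$ has a zero section. By normality this section extends uniquely. Pulling back to a family, we obtain a lift
\[\sigma\colon\DRL(F)\to\tS.\]
By Lemma~\ref{lem:limit}, at each point of $\DRL(F)$ there is a flow $I$ with
\begin{equation}\label{eq:sigma}
\sigma_I=0\in\tJ.
\end{equation}
In particular $\kappa$ vanishes there, so the image of $\sigma$ lies in $\tS_0$.

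\begin{defi}\label{defi:DR}
The \emph{refined DR cycle} of $\gamma\in\CH_d(S)$ is $\tDR(\gamma)=\sigma_*\aj^!\gamma\in\CH_{d-g}(\tS_0)$.
\end{defi}

\subsection{The general formula}

Let $x\in\tS_0$ lie over $s$. For each flow $w$, the point $x_w$ lies in the kernel of $f_*\colon\tJ\to A_s$. Its class in the finite component group of this kernel is an affine function of $w$. So, for sufficiently divisible $r$, the condition $x_w\in B_s$ makes sense for $w\in W_r$. Define
\begin{equation}\label{eq:P}
\Pf(x)=\frac1{\vol(B_s)}\Bigg(\frac1{r^{b_1}}\sum_{w\in W_r,\ x_w\in B_s}\mathsf e(w)\Bigg)\Bigg|_{r=0}.
\end{equation}

\begin{theo}\label{theo:main}
For every family, the coefficients of the bracket in \eqref{eq:P} are polynomial in $r$ along the large multiples of a fixed integer, and $\Pf$ is a piecewise polynomial on $\tS_0$. Let $\Ps^c$ be the degree $c$ part of $e^{-\eta/2}\Phi(\Pf)$. Then:
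\begin{enumerate}
\item $\tDR(\gamma)=\Ps^{g-q}\cap\gamma_0$ for every $\gamma\in\CH_*(S)$;
\item $\Ps^c=0$ as an operational class on $\tS_0$ for every $c>g-q$.
\end{enumerate}
\end{theo}

Since $\gamma$ and $F$ are arbitrary, the theorem also applies to reduced virtual classes and to twists by powers of the dualizing sheaf.

\section{Moduli of roots and the formula on finite covers}\label{sec:roots}

In this section we prove Theorem~\ref{theo:main} when $A=0$. Fix $N\geq1$ with $NG=0$.

\subsection{Reduction to a versal family}

Call a family \emph{versal} if $S\to\PIC$ is smooth.

\begin{lem}\label{lem:versal}
It suffices to prove, for versal families, the first sentence of Theorem~\ref{theo:main}, the identity $\tDR([S])=\Ps^g\cap[\tS]$, and the vanishing $\Ps^c\cap[\tS]=0$ for $c>g$.
\end{lem}

\begin{proof}
Any family over a quasi-projective scheme $T$ is pulled back from a versal one. Indeed, choose a line bundle $\Hc'$ such that $\Hc'$ and $\Hc'\otimes F$ are very ample and have no $H^1$ on the fibres. They embed the curves in a product of two projective spaces. Let $U_0$ be the space of embedded marked curves on which both hyperplane bundles have no $H^1$. The difference of these two bundles defines a smooth map $U_0\to\PIC$. Let $U\to U_0$ be the stack of $G$-torsors on the curves. It is \'etale, separated and of finite type over $U_0$. The given family is pulled back along a map $T\to U$.

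The first sentence of the theorem is \'etale local on the base, so it holds for all families. Next, $\CH_*(S)$ is spanned by push-forwards of classes $[T]$, where $T$ is a smooth quasi-projective variety proper over $S$. This follows from the existence of finite covers by schemes, Chow's lemma and resolution of singularities. Such a class $[T]$ is the Gysin pull-back of $[U]$. The operations $\gamma\mapsto\tDR(\gamma)$ and $\gamma\mapsto\Ps^c\cap\gamma_0$ commute with proper push-forward and with Gysin maps. This gives (1), and $\Ps^c\cap\gamma_0=0$ for $c>g$, for all families.

Finally, over a scheme mapping to $\tS$ the cover has a tautological section, which is open and closed. Restricting to it gives (2).
\end{proof}

For the rest of this section the family is versal. Then $S$ is smooth, and the complement of the locus $S^\circ$ of smooth curves is a normal crossing divisor with local equations $t_e$.

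\subsection{The space of roots}

Let $S_N\to S$ be the stack of twisted curves with coarse space $C$ and stabilizer $\mu_N$ at every node. By \cite{Ols}, it is the smooth root stack given locally by $t_e=\tau_e^N$. It is proper and quasi-finite over $S$, and equals $S$ over $S^\circ$.

Normalize $F$ to be trivial along $p_1$. Let $R\to S_N$ parametrize the $N$-th roots of $F$ on the twisted curve, rigidified along $p_1$. This map is finite \'etale of degree $N^{2g}$; see \cite[\S3]{Chi} and \cite[Theorem~4.3]{HO}. We replace the universal root by a line bundle on an untwisted curve, as in \cite{CCC}.

\begin{prop}\label{prop:roots}
There are a prestable curve $\widehat C\to C_R$ over $R$, obtained by inserting a rational bridge at some nodes, a line bundle $M$ on $\widehat C$, and a Cartier divisor $V$ supported on the bridges, with $M^{\otimes N}\cong F(V)$. They have the following properties.
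\begin{enumerate}
\item Each point of $R$ has a \emph{type} $u\in W_N$. In a fibre of $R\to S_N$, the points of each type form a torsor under $\Pic(C_s)[N]$, acting on $M$ by tensor product. This group has order $N^{2g-b_1}$.
\item The edge $e=(h,h')$ is subdivided exactly when $j=u(h)$ is nonzero. Put $\mu_e=j/N$. The new edge at $h$ has length $(1-\mu_e)\ell_e$, and the one at $h'$ has length $\mu_e\ell_e$.
\item On the bridge, $M$ has degree $1$, and $V$ has multiplicity $-j(N-j)$ with respect to $\tau_e$. The flow of $V$ satisfies $I_V(h)=-u(h)$ for every half-edge $h$ of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal I$ be the push-forward of the universal root to $C_R$. Put $\widehat C=\operatorname{Proj}\operatorname{Sym}\mathcal I$ and $M=\OO(1)$.

Near a node, the twisted curve is the $\mu_N$-quotient of $\zeta\zeta'=\tau_e$, and the coarse coordinates are $z=\zeta^N$ at $h$ and $z'=\zeta'^N$ at $h'$. Choose an eigenvector $\mathsf m$ generating the root, so that $\mathsf m^N$ generates $F$. Let $u(h)=j\in\{0,\dots,N-1\}$ be such that $\zeta^j\mathsf m$ is invariant. If $j=0$, then $\mathcal I$ is invertible near the node.

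Otherwise $u(h')=N-j$, and $\mathcal I$ is generated by $\mathsf m_1=\zeta^j\mathsf m$ and $\mathsf m_2=\zeta'^{N-j}\mathsf m$. The relations are $z\mathsf m_2=\tau_e^{N-j}\mathsf m_1$ and $z'\mathsf m_1=\tau_e^j\mathsf m_2$. So $\widehat C$ has two charts,
\[z\cdot\frac{\mathsf m_2}{\mathsf m_1}=\tau_e^{N-j}\qquad\text{and}\qquad z'\cdot\frac{\mathsf m_1}{\mathsf m_2}=\tau_e^{j}.\]
On these charts $M$ is generated by $\mathsf m_1$ and $\mathsf m_2$. Their $N$-th powers are $z^j\mathsf m^N$ and $z'^{N-j}\mathsf m^N$, so $V$ has equations $z^{-j}$ and $z'^{-(N-j)}$. This proves (2) and (3).

Taking degrees in $M^{\otimes N}\cong F(V)$ shows that $u\in W_N$. Two roots have the same type exactly when they differ by an $N$-torsion bundle from the coarse curve. There are $N^{2g-b_1}$ such bundles, $N^{b_1}$ types and $N^{2g}$ roots. So every type occurs.
\end{proof}

Let $k$ be a flow for $M$ on the subdivided graph. Then $Nk-I_V$ has zero divergence at the new vertices, so it is a flow $w$ for $F$ on $\Gamma$. Explicitly,
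\begin{equation}\label{eq:kw}
w(h)=Nk(h)+u(h).
\end{equation}
Travelling along a subdivided edge from $h$ to $h'$, the flow $k$ takes the values $k(h)$ and then $k(h)+1$.

\subsection{From roots to the cover}

Over the locus $R^\circ$ of smooth curves, $\gen{F,P}=\gen{M^{\otimes N},P}$ has the canonical section $Ny$. Since $R$ is normal, this extends to a morphism $\Lambda\colon R\to\tS$.

\begin{lem}\label{lem:count}
Fix a point of $S_N$ over $s$ and a type $u$. The map $\Lambda$ sends the corresponding points of $R$ onto the set $\{x\in\tS_s: x_u\in B_s\}$. Each $x$ in this set has $N^{2g-b_1}/\vol(B_s)$ preimages among them.
\end{lem}

\begin{proof}
Choose a smoothing $\Delta\to R$ of such a point. The identity $\Lambda+\sigma_V=Ny$ in $\gen{F(V),P}$ holds at the generic point, hence at the closed point. Take flows $k$ and $w=Nk-I_V$ as in \eqref{eq:kw}. By Lemma~\ref{lem:limit},
\[\Lambda_w=Ny_k-(\sigma_V)_{I_V}=\widetilde N(M_k)\in\tJ^0=B_s.\]
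Changing $w$ by $N$ times a cycle changes $x_w$ by an element of $N\tJ=B_s$. So the condition $x_w\in B_s$ depends only on $u$. It defines a torsor under $H$, a group of order $\vol(B_s)$. Tensoring $M$ by $T\in\Pic(C_s)[N]$ adds $\widetilde N(\nu^*T)$ to $\Lambda$. The restriction $\Pic(C_s)[N]\to J[N]$ is surjective, so the claim follows from \eqref{eq:N}.
\end{proof}

The next comparison is the analogue on $\tS$ of the one between DR and spin DR cycles in \cite[\S6.1]{BC25a}.

\begin{lem}\label{lem:cycle}
We have $\Lambda_*(\DR(M)\cap[R])=\tDR([S])$.
\end{lem}

\begin{proof}
Let $Z\subset S^\circ$ be the locus where $F$ is trivial. By versality it is smooth of codimension $g$ and dense in $\DRL(F)$. So the image of $\DRL(F)$ in $S$ is $\overline Z$, and $\tDR([S])$ is the class of the closure of $\sigma(Z)$.

We claim that $\DRL(M)$ lies over $\overline Z$. At one of its points, let $k$ be the flow given by Lemma~\ref{lem:image}, and define $w$ by \eqref{eq:kw}. On an edge which is not subdivided, $w=Nk$. On a subdivided edge, $w(h)\neq0$. If $w(h)>0$, then both values $k(h)$ and $k(h)+1$ are nonnegative, and the second is positive. Hence a cycle violating acyclicity for $w$ would violate it for $k$, and $w$ is acyclic.

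Let $C'$ be the partial normalization of $C_s$ at the edges where $w\neq0$. The remaining edges are not subdivided and have $k=0$. So on $C'$ we have $M\cong\OO(\sum k(h)c_h)$ and $\OO(V)\cong\OO(-\sum u(h)c_h)$. Thus $F\cong\OO(\sum w(h)c_h)$ on $C'$, and Lemma~\ref{lem:image} proves the claim.

Since $R\to S$ is quasi-finite, the part of the preimage of $\overline Z$ outside $R^\circ$ has dimension less than $\dim S-g$. So $\DR(M)\cap[R]$ is the closure of the cycle it defines on $R^\circ$. Multiplication by $N$ is \'etale on the relative Jacobian. That cycle is therefore the reduced locus where $M$ is trivial, which maps isomorphically onto $Z$. On this locus $\Lambda=\sigma$.
\end{proof}

\subsection{Pixton's formula for the root}

\begin{lem}\label{lem:pixton}
On $R$ we have $e^{-\eta(M)/2}\Phi(\Pf_M)=e^{-\eta(F)/2N^2}\Phi(\mathfrak Q)$. At a point of type $u$,
\[\mathfrak Q=N^{b_1}\Bigg(\frac1{r^{b_1}}\sum_{w\in W_r,\ w\equiv u\ (N)}\mathsf e(w)^{1/N^2}\Bigg)\Bigg|_{r=0},\]
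and the coefficients of the bracket are polynomial in $r$ for large multiples $r$ of $N$.
\end{lem}

\begin{proof}
Put $\mathfrak c=\sum_e\mu_e(1-\mu_e)\ell_e$, a piecewise linear function on $R$. The divisor $V$ pushes forward to zero on $C_R$, so $N^2\eta(M)=\eta(F)+\pi_*(V^2)$. The last term is a boundary divisor. On a bridge, $V$ has multiplicity $-j(N-j)$ and degree $N$, while $\ell_e$ corresponds to $N\operatorname{div}(\tau_e)$. Hence $\pi_*(V^2)=-N^2\Phi(\mathfrak c)$, and
\[-\tfrac12\eta(M)=-\tfrac1{2N^2}\eta(F)+\tfrac12\Phi(\mathfrak c).\]
So the first identity holds with $\mathfrak Q=e^{\mathfrak c/2}\,\Pf_M$.

Let $r=Nm$. Formula \eqref{eq:kw} is a bijection from the weightings $k$ modulo $m$ for $M$ to the weightings $w\in W_r$ congruent to $u$. Write $k=k(h)\in\{0,\dots,m-1\}$ and $\mu=\mu_e$, so that $w(h)=N(k+\mu)$. The edge $e$ contributes to the exponent of $\mathsf e(k)$ the term $\ell_e/2$ times
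\begin{align*}
(1-\mu)\,k(m-k)+\mu\,(k+1)(m-k-1)&=(k+\mu)(m-k-\mu)-\mu(1-\mu)\\
&=\frac{w(h)w(h')}{N^2}-\mu(1-\mu).
\end{align*}
This is also valid when $\mu=0$ or $k=m-1$. Therefore $e^{\mathfrak c/2}\,\mathsf e(k)=\mathsf e(w)^{1/N^2}$. Sum over $k$, divide by $m^{b_1}=(r/N)^{b_1}$, and apply the polynomiality in Theorem~\ref{theo:uni}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} for $A=0$]
Polynomiality in $r$ follows from Lemma~\ref{lem:pixton}. The map $\Lambda$ factors through a finite \'etale map $R\to\tS_N=\tS\times_SS_N$. Along such a map, $\Phi(\mathfrak Q)$ pushes forward to $\Phi$ of the sum of $\mathfrak Q$ over the fibres. By Lemma~\ref{lem:count}, this sum at a point over $x$ is
\[\frac{N^{2g-b_1}}{\vol(B_s)}\sum_{u:\ x_u\in B_s}\mathfrak Q_u=N^{2g}\,\Pf(x)\big|_{\ell_e\mapsto\ell_e/N^2}.\]
The root stack $\tS_N\to\tS$ is proper and birational, and does not change rational piecewise polynomials. So $\Pf$ is a piecewise polynomial on $\tS$, and for every $c$,
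\[\Lambda_*\Big(\big[e^{-\eta(M)/2}\Phi(\Pf_M)\big]_c\cap[R]\Big)=N^{2g-2c}\,\Ps^c\cap[\tS].\]
By Theorem~\ref{theo:uni} and Lemma~\ref{lem:cycle}, the left side is $\tDR([S])$ for $c=g$ and zero for $c>g$. We conclude by Lemma~\ref{lem:versal}.
\end{proof}

\section{The formula on the Albanese fibre}\label{sec:fibre}

We now treat an arbitrary family. We may assume that $S$ is connected. Let $NG=0$, and consider the isogeny $\psi=N\varphi\colon A^\vee\to A$. Pull-back along a finite \'etale cover is injective on rational Chow groups, so we may also assume that $\ker\psi$ is constant.

\subsection{An auxiliary finite cover}

Let $P'$ be the pull-back of $\psi$ to $C$, and put $P^+=P\times_CP'$. By Lemma~\ref{lem:isog},
\[\tS^+:=\gen{F,P^+}=\{(x,z)\in\tS\times_SA^\vee:\ \psi(z)=\kappa\}.\]
We identify $\tS_0$ with the locus $z=0$. Since $\psi$ is \'etale, the Gysin map $0_z^!$ of this equation sends the pull-back $\gamma^+$ of $\gamma$ to $\gamma_0$. Let $\Pf^+$ be the piecewise polynomial on $\tS^+$ given by Section~\ref{sec:roots}, for the torsor $P^+$ and the zero abelian scheme. Put $\mathsf v=\int_{A_s^\vee}e^{N^2\Theta_A}$, a positive constant.

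\begin{lem}\label{lem:compare}
On $\tS_0$ we have $\Pf=\mathsf v\,\Pf^+$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:isog}, the cover of $J$ attached to $P^+$ is $\tJ^+=\tJ\times_{A_s}A_s^\vee$, and the twist of $(x,0)$ by $w$ is $(x_w,0)$. The projection $\tJ^+\to A_s^\vee$ has kernel $K=\ker(f_*\colon\tJ\to A_s)$. It is split by $y\mapsto(\widetilde N(f^*y),y)$. So $\tJ^+\cong K\times A_s^\vee$, with identity component $B^+_s=B_s\times A_s^\vee$. In particular $(x_w,0)\in B_s^+$ if and only if $x_w\in B_s$.

By the orthogonality noted in Section~\ref{sec:ab}, the class $\Theta$ pulls back to $\Theta|_{B_s}+N^2\Theta_A$ on this product. Hence $\vol(B_s^+)=\mathsf v\vol(B_s)$.
\end{proof}

This proves the first sentence of Theorem~\ref{theo:main}.

\subsection{Moving the line bundle}

Consider the family over $A^\vee$ given by the torsor $P^+$, the zero abelian scheme, and the line bundle
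\[F'=F\otimes\Pc_f^{\otimes-N}.\]
We write $y$ for the coordinate on $A^\vee$, and $\pr$ for any base change of $A^\vee\to S$. We have $\kappa(F')=\kappa-\psi(y)$. The canonical section of $\gen{\Pc_f^{\otimes N},P}$ identifies $\gen{F',P}$ with $\gen{F,P}$. Therefore
\[\gen{F',P^+}=\{(x,z',y):\ \psi(z')=\kappa-\psi(y)\}\ \cong\ \tS^+\times_SA^\vee,\qquad z=z'+y.\]
Let $\Ps'^{\,c}$ be the classes which Section~\ref{sec:roots} attaches to this family.

\begin{lem}\label{lem:integrate}
Let $\xi$ be a Chow class on $\tS_0$, or on a stack of finite type over it. Then $\pr_*(\Ps'^{\,c}\cap\pr^*\xi)=\Ps^{c-q}\cap\xi$.
\end{lem}

\begin{proof}
The curve is constant along the fibres of $\tS^+\times_SA^\vee\to\tS^+$, and these fibres are connected. So the piecewise polynomial of $F'$ is the pull-back of its restriction to $y=0$, which is $\Pf^+$. Over $\kappa=0$ the bundle $\gen{F,\Pc_f}$ is trivial by \eqref{eq:kappa}. Hence
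\[-\tfrac12\eta(F')=-\tfrac12\eta+N^2\Theta_A\qquad\text{on }\tS_0\times_SA^\vee.\]

We use the weight argument of Beauville \cite{Bea}. Multiplication by $2$ on $A^\vee$ has degree $4^q$, and it multiplies $\Theta_A$ by $4$. So $(4^i-4^q)\,\pr_*(\Theta_A^i\cap\pr^*\xi)=0$, and only the term $i=q$ survives. Thus $\pr_*(e^{N^2\Theta_A}\cap\pr^*\xi)=\mathsf v\,\xi$, and Lemma~\ref{lem:compare} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Section~\ref{sec:roots}, $\Ps'^{\,c}=0$ for $c>g$. With Lemma~\ref{lem:integrate} this gives (2). Section~\ref{sec:roots} also gives
\begin{equation}\label{eq:moved}
\sigma'_*\,\aj^!\,\pr^*\gamma=\Ps'^{\,g}\cap\pr^*\gamma^+\quad\text{in }\CH_*(\tS^+\times_SA^\vee),
\end{equation}
where $\sigma'$ is the canonical lift of $\DRL(F')$. Apply $0_z^!$ and then $\pr_*$ to both sides. By Lemma~\ref{lem:integrate}, the right side becomes $\Ps^{g-q}\cap\gamma_0$.

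For the left side, note that twisting by a flow does not change the coordinate $z'$. So \eqref{eq:sigma} gives $z'\circ\sigma'=0$ at every point. That is, $z\circ\sigma'=y$ on the reduction of $\DRL(F')$. Commuting the Gysin maps, we get
\[0_z^!\,\sigma'_*\,\aj^!\,\pr^*\gamma=\sigma'_*\,0_y^!\,\aj^!\,\pr^*\gamma=\sigma'_*\,\aj^!\,0_y^!\,\pr^*\gamma=\sigma'_*\,\aj^!\gamma.\]
Over $y=0$ we have $F'=F$ and $\pr\circ\sigma'=\sigma$. So the left side of \eqref{eq:moved} becomes $\tDR(\gamma)$.
\end{proof}

\section{The correlated cycles and their logarithmic lift}\label{sec:correlated}

\subsection{Stable maps}

We return to the setting of the introduction. There
\[-\tfrac12\eta=\sum_i\big(\tfrac12a_i^2\psi_i+a_i\,\mathrm{ev}_i^*c_1(L)\big)-\tfrac12\pi_*\big(f^*c_1(L)^2\big).\]
For a stable map of class $\beta$, let $A'\subset\Alb(X)$ be the image of $J$. The map $\varphi_\beta$ is the composite of the surjection $\Pic^0(X)\to A'^\vee$ with $f_*f^*\colon A'^\vee\to A'$. The latter is an isogeny by Section~\ref{sec:ab}, so $A'=A_\beta$.

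It follows that $c\mapsto\alb(f(c))-\alb(f(p_1))$ maps each fibre of the universal curve into $A_\beta$. By the rigidity lemma it defines a morphism from the universal curve to $A_\beta$. We thus have a family with $S=\M(X)$ and $A=A_\beta$. For $P$ we may take the pull-back of any finite abelian \'etale cover of $X$. Taking $\gamma=\vir{\M(X)}$ in Theorem~\ref{theo:main} gives the following.

\begin{theo}\label{theo:X}
For all $X,L,\beta,\ba$ and every such cover, the push-forward of $\vir{R\M}$ to $\tS_0$ is $\Ps^{g-q}\cap\vir{\M(X)}_0$, and $\Ps^c=0$ for $c>g-q$. For the trivial cover, $\tS_0=\M_0(X)$ and $x_w=F_w$.
\end{theo}

\subsection{The correlated Pixton formula}

Suppose that $\delta$ divides the $a_i$ and that $L=L_0^{\otimes\delta}$. Then $F=F_0^{\otimes\delta}$, where $F_0=f^*L_0(-\sum\frac{a_i}\delta p_i)$. Take $G=H_1(X,\ZZ/\delta)$, and let $P$ be the corresponding cover. The canonical section $\delta y$ of $\gen{F_0^{\otimes\delta},P}$ identifies $\tS$ with $\M(X)\times G$. Define the \emph{correlator} of a rubber map by
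\[\theta=\sigma-\delta y\in H_1(X,\ZZ/\delta).\]
Let $\DR^\theta$ be the contribution to the DR cycle of the locus with correlator $\theta$.

To compare with \cite{BC24}, push $P$ out along $G\to\Alb(X)[\delta]$ and apply Lemma~\ref{lem:isog} to multiplication by $\delta$ on $\Alb(X)$. Then $\sigma$ maps to $0$ and $\delta y$ maps to $\kappa(F_0)$. So $\theta$ maps to $-\kappa(F_0)$. When $L_0\in\Pic^0(X)$, this is $\kappa^\delta-\varphi_\beta(L_0)$.

Let $r$ be a multiple of $\delta$ and $w\in W_r$. Orient each edge $(h,h')$ towards the vertex of $h$ and give it the weight $w(h)$. Modulo $\delta$ this is a cycle on $\Gamma$. Lifting it to $C$ and mapping it to $X$ gives a coset $f_*w\subset G$ of the subgroup $H$. Put $T_{f_*w}=\frac1{|H|}\sum_{\theta\in f_*w}(\theta)\in\QQ[G]$.

\begin{theo}\label{theo:corr}
In $\CH_*(\M(X))\otimes\QQ[G]$ we have
\[\sum_\theta\DR^\theta\cdot(\theta)=\Bigg[e^{-\eta/2}\,\Phi\bigg(\Big(\frac1{r^{b_1}}\sum_{w\in W_r}T_{f_*w}\,\mathsf e(w)\Big)\Big|_{r=0}\bigg)\Bigg]_g\cap\vir{\M(X)}.\]
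The terms of degree greater than $g$ vanish.
\end{theo}

\begin{proof}
Apply Theorem~\ref{theo:main} with $A=0$, so that $B_s=\tJ^0$ and $\vol(B_s)=|H|$. We must show that $x=\delta y+\theta$ satisfies $x_w\in\tJ^0$ exactly when $\theta\in f_*w$. Choose a flow $w_0$ for $F_0$ and write $w=\delta w_0+\omega$, where $\omega$ is an integral cycle. Then
\[x_w=\delta y_{w_0}+\theta-\textstyle\sum\omega(h)[\tilde c_h],\]
and the first term lies in $\tJ^0$. So it remains to show that $\sum\omega(h)[\tilde c_h]$ is the monodromy of $P$ along $\omega$, modulo $\tJ^0$.

By linearity we may take $\omega$ to be a simple loop. Suppose it enters $C_v$ at $c_h$ and leaves at $c_{h_1}$, so that $\omega(h)=1$ and $\omega(h_1)=-1$. The lift of this path which starts at $\tilde c_h$ ends at $\tilde c_{h_1}+g_v$ for some $g_v\in G$. Then $[\tilde c_h]-[\tilde c_{h_1}]\equiv g_v$ modulo $\tJ^0$. The sum of the $g_v$ is the monodromy.
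\end{proof}

\begin{rem}\label{rem:chi}
Apply a character $\chi$ of $G$. Then $T_{f_*w}$ becomes $\chi(f_*w)$ if $\chi$ pulls back trivially to every $C_v$, and $0$ otherwise. So $\sum\chi(\theta)\DR^\theta$ only involves strata on which the map at each vertex lifts to the cyclic cover of $X$ defined by $\chi$. The virtual classes of such strata are described in \cite[\S4]{BC25a}.

For $L=\OO$, after projection to $\Alb(X)[\delta]$, Theorem~\ref{theo:corr} computes the same classes as the main theorem of \cite{BC25a}. Our exponent of $\psi_i$ is positive, as in \cite[\S6.1]{BC25a}; the opposite sign in the statement of that theorem appears to be a misprint.
\end{rem}

\subsection{Lifting to logarithmic Chow groups}

Consider any family. Let $\Uf$ be the stack of triples $(C,F,\Hc)$, with $\Hc$ ample, whose dual graph together with its two multidegrees is a contraction of one occurring over $S$. It is of finite type and smooth over $\PIC$, and $S$ maps to it. These decorated graphs index the cones of a cone stack $\Sigma$.

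A smooth subdivision of $\Sigma$ gives a logarithmic modification $\Uf'\to\Uf$. Put $S'=S\times_\Uf\Uf'$, and let $\gamma'$ be the Gysin pull-back of $\gamma$. Following \cite{Hol,HS}, choose a smooth logarithmic modification $\Zf'$ of $\Zf\times_{\PIC}\Uf$ which maps to $\Uf'$. Using $\Zf'\to\Uf'$ and $\gamma'$ in Definition~\ref{defi:DR} gives a class
\[\tDR{}'(\gamma)\in\CH_*(\tS_0\times_SS').\]
By functoriality of virtual pull-back and the identity $p_*p^!=\mathrm{id}$, this class is independent of $\Zf'$ and pushes forward to $\tDR(\gamma)$.

Let $\vartheta$ be the multidegree of $\Hc(-(\deg\Hc)\,p_1)$, multiplied by a small positive rational number. Then $0<|\vartheta(\mathsf V')|<\frac12$ for every nonempty proper set $\mathsf V'$ of vertices. So $\vartheta$ is a small nondegenerate stability condition. By \cite[\S4, Theorem~35]{HMPPS}, there are a subdivision $\Uf^\vartheta$, a quasi-stable model $C^\vartheta$ and a piecewise linear function $\alpha$ such that $F^\vartheta=F(\alpha)$ is $\vartheta$-stable. This implies that $F^\vartheta$ has degree $1$ on each inserted bridge, and that
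\begin{equation}\label{eq:stable}
\deg_{\mathsf V'}F^\vartheta\leq\vartheta(\mathsf V')+\tfrac12\operatorname{val}(\mathsf V')
\end{equation}
for every set $\mathsf V'$ of vertices of $C^\vartheta$. Here $\vartheta$ is zero on the bridges, and $\operatorname{val}$ counts the edges leaving $\mathsf V'$.

Suppose that $\Uf'$ dominates $\Uf^\vartheta$. The torsors $\gen{F^\vartheta,P}$ and $\gen{F,P}$ agree on smooth curves. By normality they are identified on the stack of $G$-torsors over $\Uf'$, hence on $S'$. By Lemma~\ref{lem:limit}, twisting a point $x$ by a flow $w$ for $F^\vartheta$ gives $x_{w-I_\alpha}$, where $I_\alpha$ is the flow of slopes of $\alpha$. The section $\kappa$ is pointwise unchanged.

\begin{theo}\label{theo:log}
Suppose that $\Uf'$ dominates $\Uf^\vartheta$. Let $\Ps_\vartheta^c$ be the classes of Theorem~\ref{theo:main} for the family $(C^\vartheta,F^\vartheta)$ over $S'$. Then
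\[\tDR{}'(\gamma)=\Ps_\vartheta^{g-q}\cap\gamma'_0.\]
In particular these classes are compatible with pull-back to finer subdivisions, and define a lift of $\tDR(\gamma)$ to the logarithmic Chow group.
\end{theo}

\begin{proof}
By Theorem~\ref{theo:main}, it suffices to identify $\tDR{}'(\gamma)$ with the refined DR cycle of $(C^\vartheta,F^\vartheta)$. We argue as in the unrefined case \cite{HMPPS}.

The bundle $F^\vartheta$ has no nonzero acyclic flow $I$. Otherwise, contract the edges where $I=0$, and let $\mathsf V'$ be the preimage of a source of the resulting acyclic orientation. Then $\deg_{\mathsf V'}F^\vartheta\geq\operatorname{val}(\mathsf V')\geq1$, contradicting \eqref{eq:stable}. So, by Lemma~\ref{lem:image}, the DR locus of $F^\vartheta$ lies over the open substack $\mathfrak V\subset\Uf'$ where $F^\vartheta$ has multidegree zero.

On $\mathfrak V$ there are no bridges, and $F^\vartheta$ gives a map to the universal Jacobian $\Pic^{[0]}$ of multidegree zero bundles. Over this Jacobian, $\aj$ is the zero section. Let $\Zf^\vartheta$ be the preimage of the zero section in $\mathfrak V$. It is the whole DR locus of $F^\vartheta$, so it is closed in $\Uf'$.

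The smooth group $\Pic^{[0]}$ acts on $\Uf$ by tensoring $F$, and this action preserves the map to $\Sigma$. So it acts on $\mathfrak V$, and $\mathfrak V\to\Pic^{[0]}$ is equivariant. Hence $\mathfrak V$ is the fibre product of $\Zf^\vartheta$ and $\Pic^{[0]}$ over the stack of curves. It follows that $\Zf^\vartheta$ is smooth of codimension $g$, and that smooth curves are dense in it.

Thus $\aj^!$ for $F^\vartheta$ is the Gysin map of $\Zf^\vartheta\subset\Uf'$, and $\Zf'\to\Zf^\vartheta$ is proper and birational. The two canonical lifts agree on smooth curves, hence everywhere. So the two classes coincide.
\end{proof}

Taking $A=0$ gives the logarithmic version of Theorem~\ref{theo:corr} for every target $X$.

\section{Explicit computations}\label{sec:explicit}

\subsection{Degree one maps to a curve}

Let $X$ be a curve of genus $q$, let $\beta=[X]$, and let $L$ be arbitrary. Then $\M_0(X)$ is the locus where $\OO(\sum a_if(p_i))\cong L$. One component of the source maps isomorphically to $X$ and the others are contracted. So $\ker f_*$ is connected and principally polarized, and the Prym condition is automatic. Theorem~\ref{theo:X} becomes
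\[\epsilon_*\vir{R\M}=\big[e^{-\eta/2}\Phi(\Pf_F)\big]_{g-q}\cap\vir{\M_0(X)},\]
with the \emph{ordinary} Pixton class, taken in degree $g-q$. For example, take $q\geq2$, $L=K_X$ and all $a_i$ even. The right side then splits according to the theta characteristic $\OO(\sum\frac{a_i}2f(p_i))$. Here $\deg L\neq0$, so this case lies outside \cite{BC25a}.

\subsection{A loop with monodromy}

In Remark~\ref{rem:chi}, consider a graph with one vertex and one loop, along which $\chi$ has monodromy $\zeta\neq1$. If $\zeta^r=1$, then $\sum_{w=0}^{r-1}\zeta^ww(r-w)=2r\zeta/(1-\zeta)^2$. So the piecewise polynomial is
\[\frac{\zeta}{(1-\zeta)^2}\,\ell+O(\ell^2),\]
in place of Pixton's $1-\frac{\ell}{12}+O(\ell^2)$.

The value $-\ell/4$ for $\zeta=-1$ can be checked on the Tate curve, with $F=\OO(2p_1-2p_2)$. The four $2$-torsion sections, signed by their correlators, are the zeros and poles of the quotient of Jacobi theta functions $\vartheta_1\vartheta_2/\vartheta_3\vartheta_4$. This quotient vanishes to order $1/4$ along the nodal fibre.

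\subsection{Coprime contact orders}

The refinement can be nontrivial even when there are no correlators. Let $X$ have genus $2$, and take $L=\OO$, $g=3$, $\beta=2[X]$ and $\ba=(1,-1,2,-2)$. By Riemann--Hurwitz, $\M(X)$ has $15$ components, one for each connected \'etale double cover $X'\to X$. Each is the quotient by $\ZZ/2$ of the Fulton--MacPherson space of four points on $X'$.

Take for $P$ one of these covers $X'$, and take $A=0$. Then $\tS$ is the pull-back of the double cover $(X'\times X')/(\ZZ/2)\to X^2$ along the first two evaluations. Choose a symplectic basis $e_1,e_1',e_2,e_2',e_3,e_3'$ of $H^1(X',\QQ)$ with $e_1,e_1'$ anti-invariant. The class $\omega=p_1^*e_1\cup p_2^*e_1'$ is defined on $\tS$ and changes sign under its deck transformation. So it pairs to zero with every cycle pulled back from $\M(X)$.

On the $14$ other components we have $H=G$. There $\Pf$ is invariant under the deck transformation, and the contribution to $\int_{\tDR}\omega$ is zero. On the component of $X'$ we have $H=0$. There the formula gives Pixton's class on the tautological sheet and zero on the other. In cohomology, Pixton's class here is the pull-back of $\Theta^3/3!=\prod e_ie_i'$ along the Abel--Jacobi map. That map sends $e\in H^1$ to $\sum a_ip_i^*e$. Therefore
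\[\int_{\tDR}\omega=\tfrac12\,(-a_1a_2)\cdot2\,a_3^2a_4^2=16\neq0.\]
So the refined cycle is not the average of the two lifts of the usual one, although $\gcd(a_i)=1$.

\end{document}
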